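# Tight Bounds for Parikh Images of One-Counter Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every one-counter automaton can be replaced by a finite automaton that accepts the same words up to the order of their letters. The worst-case cost of this replacement was known to lie between $n^{\Omega(\sqrt{\log n/\log\log n})}$ and $n^{O(\log n)}$ states. We close the gap for every alphabet size: for $n$ states and $s\ge2$ letters, the cost is $n^{\Theta(\log\min(n,s))}$. Our main technical result concerns the re-pairing game of Chistikov and Vyalyi. We construct Dyck words of length at most $n$ whose width is $\Omega(\log n)$, which matches the known upper bound. We also show that a copyless streaming transducer needs $\Theta(\log r)$ registers to produce all Dyck words with at most $r$ peaks while producing only Dyck words.

## I. Introduction

The Parikh image of a language records how often each letter occurs in each word, and forgets the order. Every context-free language has the same image as some nondeterministic finite automaton (NFA) [8]. For grammars, this translation costs exponentially many states in the worst case [7]. One-counter automata are cheaper. Atig, Chistikov, Hofman, Kumar, Saivasan and Zetzsche [3] translate an $n$-state one-counter automaton into an NFA with $n^{O(\log n)}$ states. For each fixed alphabet they obtain a polynomial bound, whose degree depends on the alphabet.

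Chistikov and Vyalyi [5] proved that no polynomial bound holds in general. Their proof introduces the *re-pairing game*. A player erases a well-bracketed word, and each move removes an opening bracket together with any closing bracket to its right. The *width* of the word is the least number of erased intervals that the player must allow at one time. They showed that words of length $n$ have width $O(\log n)$, and that some have width $\Omega(\sqrt{\log n/\log\log n})$. From this they derived the lower bound $n^{\Omega(\sqrt{\log n/\log\log n})}$ for the translation, and left the remaining gap open. To our knowledge these are the best bounds to date.

As observed in [5], the erased intervals can be read as write-only registers in which the word is assembled. These are the copyless registers of streaming string transducers [1]. That no bounded number of them suffices for the Dyck language goes back to Rozoy's theorem on matrix grammars of finite index [9].

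Our approach has a parallel in the analysis of such registers by Alur, Freilich and Raghothaman [2]. To translate transducers into expressions, they summarize a stretch of computation by the *shape* of its register flow, and order the shapes by the set of registers that persist. Along consecutive stretches that are equal in this order, the persistent registers only grow at their ends. The other stretches are handled by induction. A similar case distinction appears in our lower bound, although we need none of the theorems of [2].

Our first result is that $n^{O(\log\min(n,s))}$ states suffice over an alphabet of $s$ letters (section III). Thus the degree of the polynomial for a fixed alphabet is only logarithmic in its size. The construction combines the pumping and reversal-bounding ideas of [3] with an exchange argument of Eisenbrand and Shmonin [6].

For lower bounds, we define an error-tolerant variant of width, the *cut number*, and show that it bounds both registers and NFA states from below (section IV). The reduction for NFAs follows the plan of [5], but its alphabet stays fixed as the number of states grows.

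The main result, in section V, is a family of words whose cut number is logarithmic in their length. The obstacle to an inductive proof is that a hard factor becomes easy when its brackets may be paired with brackets outside it. We grade the moments of a play, and show that a factor of the same grade as its subfactors is swept essentially from one end. Such a sweep needs many pairs that cross the boundary of the factor. A potential that counts both the grade and these pairs therefore grows exponentially with the nesting depth. No pair crosses the boundary of the whole word, so its grade must be large.

## II. Erasing Dyck Words

We write brackets as $+$ and $-$, and identify them with $\pm1$. A word $\sigma=\sigma_1\cdots\sigma_m$ has *boundaries* $0,\dots,m$, and $(u,v]$ denotes the factor between boundaries $u$ and $v$. Put $H(p)=\sigma_1+\dots+\sigma_p$. The word is a *Dyck word* if $H\ge0$ and $H(m)=0$. Its *height* is $\max H$, and a *peak* is an occurrence of the factor $+-$. We write $\sigma^{[\lambda]}$ for the word obtained by repeating each letter $\lambda$ times.

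### A. Schedules

**Definition 1.** A *schedule* of $\sigma$ is an ordering of its positions. At time $t$, the first $t$ positions in this ordering are *erased*.

1. A boundary $p$ with $0<p<m$ is a *cut* at time $t$ if exactly one of the positions $p$ and $p+1$ is erased.
2. The *flux* $\varphi_p(t)$ is the sum of the erased letters in $(0,p]$.
3. The schedule has *defect at most $\delta$* if $\varphi_p(t')\ge\varphi_p(t)-\delta$ for all $p$ and all $t\le t'$.

**Definition 2.** The *cut number* $\operatorname{cut}(\sigma)$ of a Dyck word is the least $k$ such that, for some integer $\delta\ge1$, the word $\sigma^{[100\delta]}$ has a schedule with defect at most $\delta$ and at most $k$ cuts at every time.

### B. Re-pairings

A *re-pairing* [5] of a Dyck word is a sequence of pairs $(\ell_i,r_i)$ that uses every position once, with $\ell_i<r_i$, $\sigma_{\ell_i}=+$ and $\sigma_{r_i}=-$. Its width is the largest number of maximal intervals formed by the positions of the first $i$ pairs, over all $i$. The width of a word is the least width of a re-pairing of it.

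**Proposition 3.** *The width of $\sigma^{[100]}$ is at least $\operatorname{cut}(\sigma)/2-1$.*

*Proof.* A re-pairing of width $w$ gives the schedule $\ell_1,r_1,\ell_2,r_2,\dots$, which has at most $2w+2$ cuts at every time. A complete pair adds $0$ or $1$ to each flux. Any time interval contains at most one closing bracket without its partner, so the defect is at most $1$. ∎

**Example 4.** Let $\tau$ be any Dyck word of length $2r$, and surround it with a frame to obtain $+^r\,\tau\,-^r$. Erase $\tau$ from left to right, pairing each letter with the rightmost remaining frame letter of the opposite sign. The width is at most $2$, however hard $\tau$ is on its own. In exchange, the flux at the left boundary of $\tau$ rises by $r$ while $\tau$ is being erased. Section V quantifies this trade between cuts and flux.

## III. One-Counter Automata Have Small Parikh-Equivalent NFAs

### A. One-counter automata

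**Definition 5.** A *one-counter automaton* (OCA) is a finite automaton with a counter ranging over the nonnegative integers. Each transition reads a letter or $\varepsilon$, and either tests the counter for zero or adds an *effect* in $\{-1,0,1\}$ to it. Accepting computations go from the initial state to a final state, and begin and end with counter $0$.

The *Parikh vector* of a word or path lists how often each letter is read. Two automata are *Parikh-equivalent* if their accepted words have the same set of Parikh vectors. We allow $\varepsilon$-transitions in NFAs, since removing them adds no states.

For $n,s\ge2$, let $P(n,s)$ be the least $N$ such that every OCA with at most $n$ states and at most $s$ letters has a Parikh-equivalent NFA with at most $N$ states.

### B. From one-counter automata to finite automata

**Theorem 6.** $P(n,s)\le n^{O(\log\min(n,s))}$.

We begin with two simplifications. An accepting computation is a sequence of zero tests and of test-free parts that begin and end with counter $0$. It suffices to build an NFA for the test-free parts between each of the $n^2$ pairs of states, and to join these NFAs by the test transitions. We therefore assume that there are no tests and that there is one final state.

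We may also assume $s\le3n^2$. Otherwise, relabel each transition by its triple of source, effect and target, and substitute the original labels back into the resulting NFA. It remains to prove the bound $n^{O(\log s)}$, which we do in four lemmas.

In this section a *run* is an accepting path of the OCA. A *pump* is a pair $(\alpha,\beta)$ of possibly empty cycles, at states $p$ and $q$, such that the effects along $\alpha$ followed by $\beta$ have nonnegative partial sums and total $0$. Its length is $|\alpha|+|\beta|$. It *fits* a run if the first visit to $p$ is no later than the last visit to $q$. Inserting $\alpha^k$ and $\beta^k$ at such a pair of visits gives another run, and every pump that fitted the old run fits the new one.

**Lemma 7.** *There is $B=O(n^4)$ with the following property. The Parikh vector of any run is the sum of the vector of a run $\rho_0$ of length at most $B$ and the vectors of finitely many pumps of length at most $B$ that fit $\rho_0$.*

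*Proof.* Put $D=(2n+1)n^2$ and $B=(2n+1)n(D+1)$. Let $\rho$ be a run longer than $B$. Mark the first and last visit to each state, which makes at most $2n$ marked moments. Deleting a cycle between moments $a<b$ removes the moments in $(a,b]$. If none of these is marked, every pump that fits $\rho$ still fits. By induction on length, it suffices to find such a deletion that leaves a run and whose transitions form a pump of length at most $B$ fitting $\rho$.

Fix a moment at which the counter takes its maximum $T$. Let the *summit* be the longest part of $\rho$ around this moment on which the counter is at least $T-D$. It contains at most $n(D+1)$ distinct configurations.

Suppose the summit has at least $B$ transitions. Take $2n+1$ consecutive parts of it, each with $n(D+1)$ transitions. Each part repeats a configuration, and one of the resulting cycles can be deleted without removing a mark. Rotate this cycle to begin at its lowest counter value. Together with the empty cycle at the same state, it is a pump that fits $\rho$.

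Otherwise the summit is not all of $\rho$, so $T>D$. For $T-D\le\ell\le T$, let $a_\ell$ be the last moment with counter $\ell$ up to the chosen maximum, and $b_\ell$ the first such moment from the maximum on. At least $2n+2$ of these levels have the same pair of states at $(a_\ell,b_\ell)$. Two consecutive such levels $\ell<\ell'$ give a pump, consisting of the parts from $a_\ell$ to $a_{\ell'}$ and from $b_{\ell'}$ to $b_\ell$. It lies in the summit, and deleting it leaves a run because the counter is at least $\ell'$ between its two parts. These $2n+1$ deletions remove disjoint sets of moments, so one of them removes no mark. ∎

The next lemma adapts the exchange argument of [6].

**Lemma 8.** *There is $C=n^{O(1)}$ such that every run has the same Parikh vector as a run*
$$u_0\gamma_1^{k_1}u_1\cdots\gamma_r^{k_r}u_r,$$
*where $r\le4s$ and every $u_i$ and $\gamma_i$ has length at most $C$.*

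*Proof.* Apply lemma 7, and list the distinct nonzero Parikh vectors $w_1,w_2,\dots$ of the pumps of length at most $B$ that fit $\rho_0$. The pumps contribute a vector $\sum k_iw_i$ with nonnegative integer coefficients. Among its finitely many representations of this form, choose the lexicographically largest $k$.

The map $y\mapsto\sum y_iw_i$ is injective on the integer vectors with $0\le y\le k$. Indeed, if $y\ne y'$ had the same image, then $k+y-y'$ and $k-y+y'$ would both be representations, and one of them would be larger than $k$.

Put $\Lambda=2sB$. If $2s$ coefficients were at least $\Lambda$, injectivity would give $(\Lambda+1)^{2s}\le(\Lambda^2+1)^s$, which is false. If $z$ coefficients are nonzero, injectivity gives $2^z\le(zB+1)^s$. Since $\log_2(1+x)\le2\sqrt x$, it follows that $z\le4s^2B$.

Insert into $\rho_0$ all the pumps whose coefficients are below $\Lambda$, with their multiplicities. The result has length at most $C=B+8s^3B^3$. Each of the fewer than $2s$ remaining pumps is then inserted as two powers of cycles, at moments of this short run. ∎

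The *peaks of a run* are the peaks of its sequence of nonzero effects. As in [3], we move small oscillations of the counter into the finite control.

**Lemma 9.** *There is an equivalent test-free OCA $A'$ with $n^{O(1)}$ states and one final state, in which every accepted Parikh vector has a run with at most $16s+1$ peaks. Its transitions of nonzero effect read $\varepsilon$.*

*Proof.* Put $E=2C+1$. The states of $A'$ are the pairs $(p,y)$ with $0\le y\le2E$. With counter value $z$, such a state represents the original counter value $Ez+y$. The original transitions act on $y$, provided it stays in range. In addition, there are $\varepsilon$-transitions from $(p,2E)$ to $(p,E)$ with effect $+1$, and from $(p,0)$ to $(p,E)$ with effect $-1$. The initial and final states have $y=0$.

Every run of $A'$ projects to an original run. Conversely, $A'$ simulates any original run by taking an additional transition only when the next move would put $y$ out of range. In this simulation, the represented counter falls by $E$ between the two transitions of a factor $+-$, and rises by $E$ between those of a factor $-+$.

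Simulate a run from lemma 8. It has at most $8s+1$ phases, each of the form $u_i$ or $\gamma_i^{k_i}$. Within a phase, either the counter never falls by more than $2C$, or it never rises by more than $2C$. A phase therefore cannot contain both $+-$ and $-+$, and so contains at most one peak. At most $8s$ further peaks straddle phases. ∎

The last step is the bounded-stack construction of [3], [7].

**Lemma 10.** *If $A'$ has $n'$ states, it has a Parikh-equivalent NFA with at most $(n'^2+1)^k$ states, where $k=\lfloor\log_2(16s+1)\rfloor+1$.*

*Proof.* A *task* $(p,q)$ asks for a path from $p$ to $q$ whose nonzero effects form a Dyck word. The states of the NFA are stacks of at most $k$ tasks. It starts with the task of reaching the final state from the initial state, and accepts with the empty stack. With $(p,q)$ on top, it may:

1. replace it by $(p',q)$ or $(p,q')$, reading the label of a transition $p\to p'$ or $q'\to q$ of effect $0$;
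2. replace it by $(p',q')$, given transitions $p\to p'$ of effect $+1$ and $q'\to q$ of effect $-1$;
3. replace it by $(p,z)$ and $(z,q)$, in either order, for any state $z$; or
4. remove it, if $p=q$.

By induction, the letters read while completing a task are a permutation of the label of a suitable path.

Conversely, a path with at most $r\ge1$ peaks can be produced with stack height $\lfloor\log_2r\rfloor+1$. Use induction on its length. Rule 1 removes transitions of effect $0$ from its ends, and rule 4 handles the empty path. If the counter then returns to $0$ in the interior, split there by rule 3 and put the part with fewer peaks on top. That part has between $1$ and $r/2$ peaks. If the counter does not return to $0$, apply rule 2. Lemma 9 now shows that every accepted Parikh vector is produced. ∎

Since $n'=n^{O(1)}$, theorem 6 follows.

## IV. Lower Bounds from Cut Numbers

We now extract schedules from two kinds of machine. A *loop* of a path is a contiguous part that starts and ends at the same vertex. We use twice the fact that a path in a graph with $N$ vertices splits into loops and fewer than $N$ single edges. To see this, go to the last visit to the current vertex, take one edge, and repeat.

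### A. Copyless registers

A *streaming string transducer* [1] is a deterministic finite automaton with string registers, initially empty. A transition assigns to each register a concatenation of registers and output letters, and each register occurs at most once in all the right-hand sides together. At a final state, the output is another concatenation in which each register occurs at most once.

**Theorem 11.** *Suppose that a transducer with $k$ registers outputs only Dyck words, and outputs $\sigma^{[\lambda]}$ for every $\lambda\ge1$, where $\sigma$ is nonempty. Then $4k\ge\operatorname{cut}(\sigma)$.*

*Proof.* The range is infinite, so $k\ge1$. Let the transducer have $N$ states and create at most $\ell$ letters in a step, counting the final output as a step. Put $\delta=\ell(N4^k+2)$, and take a computation with output $\sigma^{[100\delta]}$. Schedule the output letters by the step that creates them, and from left to right within a step. Between steps, the erased positions form at most $k$ intervals. During a step they form at most $2k$, so there are at most $4k$ cuts.

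To bound the defect, mark the output letter at position $p$. We use a finite summary of register flow, in the spirit of the shapes of [2]. After each input prefix, classify each register as *left*, *right*, *middle* or *lost*. These mean that it flows into the output before the marked letter, flows in after it, contains it, or does not reach the output. The flux $\varphi_p$ is the sum of the letters in the left registers and in the middle register up to and including the mark.

Suppose the input is $xyz$, and the state and classification are the same after $x$ and after $xy$. Let $\Delta$ be the change of $\varphi_p$ during $y$. Reading $y$ keeps the middle content, if any, in the middle register. It sends each left register into a left register or in front of the middle content, and sends no right or lost register to these places. Each repetition of $y$ therefore adds $\Delta$ to the sum above. Hence the output on $xy^{i+1}z$ has a prefix of sum $H(p)+i\Delta$. This output is a Dyck word for every $i$, so $\Delta\ge0$.

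Any sequence of input steps splits into such loops and fewer than $N4^k$ single steps. Allowing for one partial or final step at each end of a time interval, the defect is at most $\delta$. ∎

### B. Parikh-equivalent finite automata

Let $\sigma$ be a Dyck word of length $m>0$, and let $R\ge2$. Over the $3m$ letters $a_x,b_x,c_x$, where $1\le x\le m$, let $L_{\sigma,R}$ consist of the words
$$\prod_{x=1}^{m}\bigl(a_x^{\,v_{x-1}}\,b_x^{\,v_x}\,c_x\bigr)^{k_x}$$
such that $v_0,\dots,v_m\in\{1,\dots,R\}$, every $k_x\ge1$, and $\sum_{i\le x}\sigma_ik_i\ge0$ for every $x$, with equality for $x=m$.

An OCA with $O(mR^3)$ states accepts this language. It stores $x$, $v_{x-1}$, $v_x$ and its place in the repeated factor, and adds $\sigma_x$ to the counter on reading $c_x$.

**Theorem 12.** *Every NFA with the same Parikh image as $L_{\sigma,R}$ has at least $R^{\operatorname{cut}(\sigma)/2}$ states.*

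*Proof.* Put $\kappa=\operatorname{cut}(\sigma)/2$, and suppose the NFA has $N<R^\kappa$ states, all lying on accepting runs. Each accepting run has a *labelling* $v$, determined by its letter counts through
$$\#a_x=v_{x-1}\cdot\#c_x,\qquad \#b_x=v_x\cdot\#c_x.$$

Say that a state *fixes* $x\in\{1,\dots,m\}$ if all accepting runs through it have the same $v_x$. A state that fixes at least $\kappa$ indices is compatible with at most a fraction $R^{-\kappa}$ of all labellings. So there is a labelling $v$ whose runs visit only states that fix fewer than $\kappa$ indices.

Put $\delta=N(2m+1)$ and $\lambda=100\delta$. Take an accepting run with labelling $v$ and with $\#c_x=\lambda+2N$ for every $x$. It defines a schedule of $\sigma^{[\lambda]}$: for $1\le i\le\lambda$, the $(N+i)$-th occurrence of $c_x$ erases the $i$-th copy of $\sigma_x$.

We first bound the defect. A loop of the run can be repeated arbitrarily often, so its letter counts satisfy $\sum_{i\le x}\sigma_i\,\#c_i\ge0$ for every $x$. For any contiguous part of the run, this sum is therefore at least $-N$. Only $2Nm$ occurrences of the letters $c_i$ erase nothing. Hence the flux at a boundary $\lambda x$ falls by at most $\delta$ over any time interval. The change of flux at an intermediate boundary lies between the changes at the two adjacent multiples of $\lambda$. The defect is thus at most $\delta$.

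Next, a loop that reads $c_x$ determines both $v_{x-1}$ and $v_x$ in every accepting run that contains it. Suppose the loop reads $c_x$ exactly $C>0$ times and $b_x$ exactly $D$ times, and that the run has $\#c_x=k$. Repeating the loop shows that $(v_xk+iD)/(k+iC)$ is an integer for every $i\ge0$. These integers converge to $D/C$, so they eventually equal it, which gives $v_x=D/C$. The same argument with $a_x$ determines $v_{x-1}$.

Finally, fix a time in the schedule, and split the run there as $\rho_1\rho_2$, at a state $z$. Suppose there is a cut among the copies of $\sigma_x$ or immediately after them. Then each of $\rho_1$ and $\rho_2$ reads one of the letters $c_x,c_{x+1}$ more than $N$ times. Each therefore contains a loop that determines $v_x$.

Let $\rho_1'\rho_2'$ be any accepting run split at $z$. The three accepting runs $\rho_1\rho_2'$, $\rho_1'\rho_2$ and $\rho_1\rho_2$ all satisfy $\#b_x=v_x\cdot\#c_x$. Adding the first two equations and subtracting the third shows that $\rho_1'\rho_2'$ satisfies it too. So $z$ fixes $x$.

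Each index $x$ accounts for at most two cuts. The schedule therefore always has fewer than $2\kappa=\operatorname{cut}(\sigma)$ cuts, a contradiction. ∎

## V. Dyck Words with Logarithmic Cut Number

Define
$$X_0=+-,\qquad X_{j+1}=\bigl(+^{\,9\cdot10^j}\;X_j\;-^{\,9\cdot10^j}\;X_j\bigr)^{100}.$$
The word $X_j$ is a Dyck word of height $10^j$ with $200^j$ peaks. By induction, $|X_j|+10^{j+1}\le12\cdot200^j$.

**Theorem 13.** $\operatorname{cut}(X_d)\ge d/22$.

For the proof, fix $\delta\ge1$, put $\lambda=100\delta$, and fix a schedule of $X_d^{[\lambda]}$ with defect at most $\delta$.

### A. Blocks and their grades

The occurrences of $X_j^{[\lambda]}$ given by the recursion are the *blocks of level $j$*. A block $B=(u,v]$ of level $j$ has height $h=h(B)=\lambda10^j$. If $j\ge1$, then $h\ge1000\delta$, and $B$ has $200$ *children* of height $h/10$. The *altitude* of a child $B'=(u',v']$ is $H(u')-H(u)$. The children form $100$ consecutive *couples*, each consisting of a high child of altitude $0.9h$ followed by a low child of altitude $0$.

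Let $c_t(B)$ be the number of cuts strictly inside $B$ at time $t$. It is positive exactly when $B$ is partly erased, and these times form a nonempty interval. Let
$$e_t(B)=\varphi_v(t)-\varphi_u(t)$$
be the sum of the erased letters of $B$.

An erased interval $(p,p']$ has sum $H(p')-H(p)$. On $B$, the function $H-H(u)$ takes values in $[0,h]$ and vanishes at both ends. Summing over the maximal erased intervals of $B$ gives
$$|e_t(B)|\le c_t(B)\,h. \tag{V.1}$$

For a child $B'=(u',v']$, let $o=c_t(B)-c_t(B')$ be the number of *outside cuts*. Apply the same summation to $(u,u']$ and $(v',v]$. If $B'$ has altitude $\alpha$, the endpoint $u'$ contributes $0$ or $\alpha$, and the endpoint $v'$ contributes $0$ or $-\alpha$. Hence
$$|e_t(B)-e_t(B')|\le(o+1)h,\qquad|\varphi_{u'}(t)-\varphi_u(t)|\le(o+1)h. \tag{V.2}$$

**Definition 14.** The *grade* of $B$ at time $t$ is
$$g_t(B)=2c_t(B)-\left\lfloor\frac{|e_t(B)|}{2h(B)}\right\rfloor,$$
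and its *top grade* is $G(B)=\max_t g_t(B)$.

By (V.1), $c_t(B)\le g_t(B)\le2c_t(B)$, so $G(B)\ge1$. The subtracted term makes a large erased sum in a child count as a gain for its parent.

**Claim 15.** *If $B'$ is a child of $B$ with $o$ outside cuts at time $t$, then $g_t(B)\ge g_t(B')+o$. If $g_t(B)=g_t(B')$, then $o=0$ and $|e_t(B')|<h(B)/5$.*

*Proof.* Let $\pi$ and $\pi'$ be the subtracted terms for $B$ and $B'$, so that $g_t(B)-g_t(B')=2o+\pi'-\pi$. We have $|e_t(B')|<(\pi'+1)h/5$, and (V.2) gives
$$\pi<\frac{\pi'+1}{10}+\frac{o+1}{2}.$$
If $\pi'=0$, then $\pi\le o$, and the grades differ by at least $o$. If $\pi'\ge1$, then $\pi\le\pi'+o-1$, and they differ by at least $o+1$. Equal grades thus force $o=\pi'=0$. ∎

### B. Proof outline

We replace each flux by the nondecreasing function $\psi_p(t)=\max_{t'\le t}\varphi_p(t')$. The bound on the defect gives
$$0\le\psi_p(t)-\varphi_p(t)\le\delta. \tag{V.3}$$

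For a block $B=(u,v]$ and $1\le m\le G(B)$, the *window* $W_m(B)$ is the time interval from the first to the last time at which $g_t(B)\ge m$. The block is partly erased throughout each of its windows. Let $f_m(B)$ be the increase of $\psi_u$ over $W_m(B)$, and put $f_m(B)=0$ for $m>G(B)$. With $K=2^{11}$, define
$$Y(B)=K^{G(B)},\qquad Z(B)=\frac1{h(B)}\sum_{m\ge1}K^mf_m(B).$$

Here $Y$ measures the cuts used inside the block, and $Z$ measures the help it receives from outside, as in example 4. We show that the potential $Y+Z$ is at least $2^j$ at level $j$. There are three ways for it to grow from children to parent:

1. The top grade increases, which multiplies $Y$ by at least $K$.
2. The top grade stays the same, which makes $Z$ large (claim 16).
3. Many children already have large $Z$, and their contributions add up (claim 17).

### C. Children of equal grade

When the grade does not increase, we see a single erased interval that grows at one end. This is the counterpart of the equal-support case in [2].

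**Claim 16.** *If $B$ has $12$ couples in which both children have top grade $G(B)$, then $Z(B)\ge4Y(B)$.*

*Proof.* Write $B=(u,v]$ and $G=G(B)$. For each of these $24$ children $B_i$, choose a time $t_i$ at which it has grade $G$. By claim 15, at time $t_i$ the block $B$ also has grade $G$, there are no outside cuts, and $|e_{t_i}(B_i)|<h/5$. In particular, the times $t_i$ are distinct and lie in $W_G(B)$.

Let $B_a$ and $B_z$ be the children with the earliest and the latest chosen time, and let $B_i$ be any other of the $24$. At time $t_i$, the part of $B$ on each side of $B_i$ is either fully erased or untouched. The child $B_a$ already contains an erased letter, and $B_z$ still contains an unerased one. So they lie on opposite sides of $B_i$, the side of $B_a$ is erased, and the side of $B_z$ is untouched.

At least $10$ of the couples contain neither $B_a$ nor $B_z$. Write $\alpha_i$ for the altitude of a child $B_i$ in these couples.

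*Case 1: $B_a$ lies to the left of $B_z$.* The times $t_i$ increase from left to right, and $e_{t_i}(B)=\alpha_i+e_{t_i}(B_i)$. In each couple the high child comes first in time. Between the two times, $e_t(B)$ falls by more than $0.9h-0.4h=h/2$.

*Case 2: $B_a$ lies to the right of $B_z$.* The times increase from right to left, and $e_{t_i}(B)=-\alpha_i+e_{t_i}(B_i)$. Now the low child comes first, and $e_t(B)$ again falls by more than $h/2$.

In both cases we obtain $10$ disjoint time intervals inside $W_G(B)$. We have $\varphi_u(t)=\varphi_v(t)-e_t(B)$, and $\varphi_v$ falls by at most $\delta$ on each interval. By (V.3), $\psi_u$ therefore rises by at least $h/2-2\delta\ge0.4h$ on each. Hence $f_G(B)\ge4h$. ∎

### D. Passing flux to the parent

**Claim 17.** *The children $B_1,\dots,B_{200}$ of a block $B$ satisfy*
$$\sum_iZ(B_i)\le20\,\bigl(Y(B)+Z(B)\bigr).$$

*Proof.* Write $B=(u,v]$, $B_i=(u_i,v_i]$ and $G=G(B)$. For $1\le m\le G(B_i)$, let $F_{i,m}$ be the increase of $\psi_u$ over $W_m(B_i)$. This differs from $f_m(B_i)$ in being measured at the boundary of the parent. All sums over $i$ and $m$ below range over these pairs. We first bound the $F_{i,m}$, and then compare them with the $f_m(B_i)$.

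By claim 15, $W_m(B_i)\subseteq W_m(B)$. Suppose that the windows $W_m$ of two different children intersect. At each endpoint of the intersection, one of the two has grade at least $m$ and the other is partly erased. By claim 15, $B$ has grade at least $m+1$ at both endpoints, so the intersection lies in $W_{m+1}(B)$. Since $\psi_u$ is nondecreasing,
$$\sum_iF_{i,m}\le f_m(B)+200f_{m+1}(B).$$
Multiplying by $K^m$ and summing over $m$ gives
$$\sum_{i,m}K^mF_{i,m}\le(1+200/K)\,hZ(B)\le2hZ(B). \tag{V.4}$$

Now write $W_m(B_i)=[t_1,t_2]$, and let $D(t)=\varphi_{u_i}(t)-\varphi_u(t)$ be the erased sum in $(u,u_i]$. By (V.3),
$$f_m(B_i)-F_{i,m}\le D(t_2)-D(t_1)+2\delta. \tag{V.5}$$
Put $r=G-m$. By claim 15, $B_i$ has at most $r$ outside cuts at time $t_1$ and at time $t_2$.

If $r\ge1$, then (V.2) bounds the right side of (V.5) by $2(r+1)h+2\delta\le5rh$. With weights $K^m$, these terms contribute at most
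$$200\cdot5h\,K^G\sum_{r\ge1}rK^{-r}=\frac{1000K}{(K-1)^2}\,hY(B)\le0.5\,hY(B).$$

If $r=0$, then $(u,u_i]$ is either untouched or fully erased at each of the times $t_1$ and $t_2$. Thus $D(t_2)=D(t_1)$, unless this factor is untouched at $t_1$ and erased at $t_2$. In that exceptional case the difference is the altitude of $B_i$, which is at most $0.9h$.

In the exceptional case, no child to the left of $B_i$ has top grade $G$. Such a child would attain this grade between $t_1$ and $t_2$, while $B_i$ is partly erased, and $B$ would then have grade at least $G+1$. So only the leftmost child of top grade $G$ can be exceptional. The terms with $r=0$ therefore contribute at most
$$(0.9h+400\delta)\,Y(B)\le1.3\,hY(B).$$

Combining these two estimates with (V.4), we obtain
$$\frac h{10}\sum_iZ(B_i)=\sum_{i,m}K^mf_m(B_i)\le2hZ(B)+2hY(B).\qquad∎$$

### E. Growth of the potential

**Claim 18.** *Every block $B$ of level $j$ satisfies $Y(B)+Z(B)\ge2^j$.*

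*Proof.* At level $0$ we have $Y(B)\ge1$. Let $B$ have level $j+1$, and put $Q=2^j$. By induction, each child has $Y\ge Q/2$ or $Z\ge Q/2$.

If at least $80$ children have $Z\ge Q/2$, then claim 17 gives $Y(B)+Z(B)\ge2Q$.

Otherwise, there are at least $21$ couples in which both children have $Y\ge Q/2$. If one of these children has top grade below $G(B)$, then $Y(B)\ge KQ/2\ge2Q$. If all of them have top grade $G(B)$, then $Y(B)\ge Q/2$, and claim 16 gives $Z(B)\ge2Q$. ∎

Apply claim 18 to the whole word. Its left boundary is $0$, where the flux is identically zero, so $Z=0$. Its top grade $G$ therefore satisfies $2^{11G}\ge2^d$. At a time when this grade is attained, there are at least $G/2\ge d/22$ cuts. Theorem 13 is proved.

### F. The tight bounds

**Theorem 19.**

1. *For $n,s\ge2$, we have $P(n,s)=n^{\Theta(\log\min(n,s))}$.*
2. *The largest width of a Dyck word of length at most $n$ is $\Theta(\log n)$.*
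3. *For $r\ge2$, consider the streaming string transducers that output only Dyck words, and output all those with at most $r$ peaks. The least number of registers of such a transducer is $\Theta(\log r)$.*

*Proof.* (1) The upper bound is theorem 6. For the lower bound, put $\mu=\min(n,s)$. The language $\{a^{n-1}\}$ shows that $P(n,s)\ge n$, which suffices when $\mu$ is below any fixed constant. For larger $\mu$, take the largest $d$ with $36\cdot200^d\le\sqrt\mu$, and put $R=\lfloor n^{1/7}\rfloor$. The language $L_{X_d,R}$ uses at most $s$ letters. Its OCA has $O(n^{13/14})$ states, which is at most $n$ once $\mu$ is large enough. Theorems 12 and 13 give
$$P(n,s)\ge R^{d/44}=n^{\Omega(\log\mu)}.$$

(2) Every Dyck word of length $n$ has width $O(\log n)$ by [5]. The word $X_d^{[100]}$ has length at most $1200\cdot200^d$. By proposition 3 and theorem 13, its width is at least $d/44-1$.

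(3) Take $d=\lfloor\log_{200}r\rfloor$. Every $X_d^{[\lambda]}$ has at most $r$ peaks, so theorems 11 and 13 show that at least $d/88$ registers are needed.

For the upper bound, use a one-state transducer that outputs its first register. Its input letters name the updates $x:=+x-$, $(x,y):=(xy,\varepsilon)$ and $(x,y):=(yx,\varepsilon)$, for distinct registers $x$ and $y$. The registers always hold Dyck words. A nonempty Dyck word is either $+\tau-$ for a Dyck word $\tau$, or a product of two nonempty Dyck words. In the second case, build the factor with more peaks first, and then build the other with one register fewer. By induction, $\lfloor\log_2r\rfloor+1$ registers suffice. ∎

## VI. Conclusion

We have determined the cost of translating one-counter automata into Parikh-equivalent NFAs, for every alphabet size and up to a constant factor in the exponent. The same family of words gives tight bounds for re-pairing width and for the number of copyless registers needed to generate Dyck words.

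Three questions remain. First, we have made no attempt to optimize constants, and the leading constant of the maximum width is unknown. Second, our potential is designed for the words $X_d$. It would be useful to have a version that approximates the width of an arbitrary word. Third, one may allow a closing bracket to be paired with an opening bracket on either side of it. The width is still unbounded in this game, since the word problem of $\mathbb Z$ is not an EDT0L language [4]. The flux is no longer monotone, however, and we do not know whether the maximum width remains logarithmic.
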